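# Scaling of Entropy Production under Coarse Graining at Finite Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The entropy production of a particle in a disordered medium depends on the resolution at which it is observed. For uncorrelated disorder, first-order perturbation theory predicts that the entropy production per mesostate decays as $\ln L/L$ with the block size $L$. We determine when this law holds for Dirichlet-distributed hopping rates in every dimension $d\ge3$, without expanding in the disorder. We prove matching upper and lower bounds of order $\ln L/L$ whenever the Dirichlet parameter exceeds $\alpha_c=1/(4d-4)$. In three dimensions this covers all variances of the rates below $20/7$ times their squared mean. The threshold is sharp: below it, vortex traps force a slower decay, although the disorder is still uncorrelated. The correlations of the rates therefore do not by themselves fix the scaling exponent.

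---

***Introduction.*** An observer who cannot resolve every microstate of a driven system sees only part of its dissipation. Cocconi, Salbreux and Pruessner [1] asked how this part depends on the resolution for a particle hopping with quenched random rates. From a tree-level field theory they found that the entropy production per block of side $L$ scales as $L^{-1}$, $L^{-1}\ln L$ or $L^{-1+\eta}$, according as the exponent $\eta$ of the disorder spectrum $|k|^{-\eta}$ is negative, zero or positive. Their numerics for $\eta=0$ in $d=2$ suggested that strong disorder leaves the scaling unchanged.

Yu, Zhang and Tu [2] found related power laws in reaction networks, and Yu and Harunari [3] studied other estimators of dissipation. Yu and Tu [4] solved a renormalisation equation for the current correlations on hypercubic lattices. It takes the microscopic current correlations as input, and for independent rates these were obtained numerically.

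To our knowledge, the scaling has not been established for independent rates at any fixed disorder strength. The difficulty is that the steady state is a nonlinear and nonlocal function of the rates. Rigorous work has addressed other questions, such as diffusion at weak disorder [5] and, for Dirichlet rates, transience and the existence of a steady state [6–8]. For Dirichlet rates, even the existence of a stationary stream tensor for the current is described as open in [9].

Here we treat uncorrelated Dirichlet disorder in $d\ge3$ over the whole range in which an extended steady state exists. Our main result, Eq. (6), proves the logarithmic law up to an explicit disorder strength and shows that it fails beyond it.

***Entropy production and coarse graining.*** Consider a jump process on the periodic lattice $(\mathbb Z/N\mathbb Z)^d$ with rates $w_{xy}$ and steady state $\pi$. Partition the lattice into cubic mesostates of side $L$, and let $j_{ab}=\sum_{x\in a,\,y\in b}\pi_xw_{xy}$. We use the mesoscopic entropy production of [1], whose disorder average per mesostate is

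$$
\langle \dot s_i^{\rm(meso)}\rangle=d\left\langle (j_{ab}-j_{ba})\ln\frac{j_{ab}}{j_{ba}}\right\rangle \tag{1}
$$

for any two neighbouring mesostates $a,b$. Since $\pi$ is of order $N^{-d}$, we study

$$
s(L)=\lim_{N\to\infty}N^d\langle \dot s_i^{\rm(meso)}\rangle , \tag{2}
$$

with $N$ running over multiples of $L$.

***The model.*** Attach to the directed nearest-neighbour edges independent variables $\gamma_{xy}$ with density $\gamma^{\alpha-1}e^{-\gamma}/\Gamma(\alpha)$, and set

$$
\omega_{xy}=\frac{\gamma_{xy}}{\sum_{y'}\gamma_{xy'}},\qquad w_{xy}=2dh\,\omega_{xy}. \tag{3}
$$

Then $w=h+\zeta$, where $\zeta>-h$ has zero mean and variance $\lambda=h^2(2d-1)/(2d\alpha+1)$. Different sites are independent, so this is an instance of the model of [1] with $\eta=0$. Large $\alpha$ means weak disorder. Two values of $\alpha$ matter:

$$
\alpha_0=\frac1{4d-2},\qquad \alpha_c=\frac1{4d-4}. \tag{4}
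$$

We use the following result of Sabot [7, Theorem 1 and Lemma 1]. For $d\ge3$, the equation $\rho_x=\sum_y\rho_y\omega_{yx}$ on $\mathbb Z^d$ has a positive, translation-covariant solution $\rho^\infty(\omega)$ of mean one if and only if $\alpha>\alpha_0$. In that case $N^d\pi_x$ is bounded in $L^p$, uniformly in $N$, for $1\le p<\alpha/\alpha_0$. We assume $\alpha>\alpha_0$ from now on.

***Periodic lattices with $d\ge3$.*** Let $J_{xy}=\rho^\infty_x\omega_{xy}-\rho^\infty_y\omega_{yx}$ be the net current. For $\alpha>\alpha_c$ and every finitely supported antisymmetric edge function $f$, we prove

$$
\Big\langle\Big(\sum_ef_eJ_e\Big)^2\Big\rangle\le C\inf_g\sum_e(f_e+\nabla_eg)^2 , \tag{5}
$$

where $g$ is finitely supported and $\nabla_{xy}g=g_y-g_x$. In Fourier space, Eq. (5) bounds the full spectral density of the current by a constant times the transverse projector, which is its tree-level form.

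The proof starts from a spectral-gap inequality, as in the theory of reversible media [10]. This bounds the variance by the response of the current to single rates. We then control the response by a Dirichlet energy, by resampling the disorder around traps. Because the dynamics is irreversible, the energy contains the current itself. In $d\ge3$ long wavelengths contribute little to this feedback, so the inequality closes without a small parameter (Suppl. Secs. I–IV).

For an interface between mesostates, the right-hand side of Eq. (5) is of order $L^{d-2}\ln L$. Shifting the current along loops around the rim of the interface gives a lower bound of the same order. Dividing by the total flux, of order $L^{d-1}$, gives the logarithmic law.

At strong disorder a second mechanism takes over. A plaquette has $8(d-1)$ outgoing edges. If they are all slow, it can carry a circulation of order $u$, and this happens with probability of order $u^{-8(d-1)\alpha}$. For $\alpha<\alpha_c$, a single such vortex on the rim dominates the interface often enough to change the exponent. Suppl. Secs. V and VI make these arguments precise.

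**Theorem.** *Let $d\ge3$ and $\alpha>\alpha_0$. The limit (2) exists, and there are $c,C>0$, depending only on $d,\alpha,h$, such that for all large $L$*

$$
\begin{cases}
c\,\dfrac{\ln L}{L}\le s(L)\le C\,\dfrac{\ln L}{L}, & \alpha>\alpha_c,\\[3mm]
s(L)\ge c\,L^{-1+8(d-1)^2(\alpha_c-\alpha)}, & \alpha_0<\alpha<\alpha_c .
\end{cases} \tag{6}
$$

*The bound $s(L)\ge c\ln L/L$ holds for all $\alpha>\alpha_0$.*

In $d=3$ the logarithmic law thus holds for $\lambda<20h^2/7$. For $20h^2/7<\lambda<25h^2/8$ it fails, and $s(L)\ge cL^{3-32\alpha}$. The first line of Eq. (6) also holds for the fully independent rates $w_{xy}=h\gamma_{xy}/\alpha$ whenever $\alpha>1/(2d)$, with upper and lower limits in place of the limit (2).

***Concluding remarks and outlook.*** For these rates, the $\eta=0$ prediction of [1] holds non-perturbatively, well into the regime of strong disorder. It is not universal, since the covariance of the disorder has the same form on both sides of $\alpha_c$.

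Several questions remain open. For $\alpha\le\alpha_c$ we prove only lower bounds, although we expect the exponent in Eq. (6) to be exact. We have not determined the amplitude of the logarithmic law. The proof uses the exact law of the fluxes for Gamma variables, and does not cover other distributions, correlated disorder or $d=2$. In particular, it does not contradict the two-dimensional numerics of [1].

---

## Supplementary Material

We prove all estimates in an open box, uniformly in its size, and return to the torus in Sec. VI. Constants may depend on $d$, $\alpha$ and fixed auxiliary parameters, but not on the box or on $L$. We write $|x|$ for the maximum norm, $B_r(x)$ for its balls, $\|X\|_p=\langle|X|^p\rangle^{1/p}$ for random variables, and $\|f\|^2=\sum_ef_e^2$ for edge functions. Put $\nu=(d-2)/(2d)$.

### I. The steady state of an open box

Let $V\subset\mathbb Z^d$ be a finite cube, and let $E$ be the set of directed edges with at least one end in $V$. Those with exactly one end in $V$ are *reservoir edges*. The reverse of $e$ is $\bar e$.

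There is a unique positive $\varrho$, equal to $1$ off $V$, for which the fluxes $j_{xy}=\varrho_x\gamma_{xy}$ are conserved at every site of $V$. For $x\in V$ set $\rho_x=\sum_yj_{xy}=\sum_yj_{yx}$, so that $j_{xy}=\rho_x\omega_{xy}$. Put $J_e=j_e-j_{\bar e}$ and $t_e=j_e+j_{\bar e}$. For antisymmetric $f$ put

$$
\Phi(f)=\sum_{e\in E}j_ef_e=\tfrac12\sum_{e\in E}J_ef_e .
$$

Conservation gives $\Phi(\nabla g)=0$ if $g$ vanishes off $V$. We call an antisymmetric $F$ *balanced* at $x$ if $\sum_y\omega_{xy}F_{xy}=0$. A function $v$ is *harmonic* at $x$ if $\nabla v$ is balanced there.

#### A. Response to a single rate

For $z\in U\subseteq V$, let $G^U_z$ vanish off $U$ and solve $\sum_yj_{xy}\nabla_{xy}G_z^U=-\delta_{xz}$ on $U$. Then $\rho_zG^U_z(x)$ is the expected number of visits to $z$ by the walk from $x$ before it leaves $U$.

Differentiate the conservation law on $U$, keeping $\varrho$ fixed off $U$, and pair the result with $G^U_z$. This gives

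$$
\frac{\partial\ln\varrho_z}{\partial\ln\gamma_e}=j_e\nabla_eG^U_z,\qquad |j_e\nabla_eG^U_z|\le1. \tag{S1}
$$

The inequality follows from the matrix-tree theorem. It writes $\varrho_z$ as a ratio of two polynomials with non-negative coefficients, in which each monomial contains at most one outgoing rate of each site.

The variables $\ln\gamma_e$ are independent and log-concave, so they satisfy a Poincaré inequality with a dimension-free constant [11]. Its standard $L^p$ form is

$$
\|X-\langle X\rangle\|_p\le C_p\Big\|\Big(\sum_e(\partial X/\partial\ln\gamma_e)^2\Big)^{1/2}\Big\|_p,\qquad p\ge2. \tag{S2}
$$

It also holds conditionally on any subset of the variables, with the sum running over the others.

#### B. Law of the fluxes

The following computation and the use of flows in Lemma 1 are due to Sabot [6,7,12]. Change variables from $\gamma$ to $(j,\ln\varrho|_V)$. The conservation constraints produce the Jacobian

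$$
\Delta(j)=\det[\rho_x\delta_{xy}-j_{xy}]_{x,y\in V}=\sum_{\mathcal T}\prod_{e\in\mathcal T}j_e ,
$$

where $\mathcal T$ runs over spanning forests directed towards the exterior. Integrating out $\varrho$ shows that, on the cone of positive conserved flows, $j$ has density proportional to

$$
e^{-\rho_\partial}\prod_{x\in V}\rho_x^{-2d\alpha}\prod_{e\in E}j_e^{\alpha-1}\;\Delta(j). \tag{S3}
$$

Here $\rho_\partial$ is the total flux entering $V$. Both $\rho_x$ and $\rho_\partial$ are functions of $t$ alone, and $\Delta$ is invariant under transposition. Hence the reversed flow $\check j_e=j_{\bar e}$ has the same law as $j$. In particular, every reservoir flux is Gamma distributed.

We also use a fact about the homogeneous lattice. Let $a\ge0$ be supported on at most $m$ sites, with $a_x\le C/m$. Let $\theta$ be the electrical current on $\mathbb Z^d$ with sources $a$. Then

$$
\sum_xa_xv_x=-\tfrac12\sum_e\theta_e\nabla_ev,\qquad \|\theta\|\le Cm^{-\nu}, \tag{S4}
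$$

for finitely supported $v$. Indeed, the lattice Green function is at most $C(1+|x|)^{2-d}$, and its sum over any $m$ sites is at most $Cm^{2/d}$. Its gradient is $O(|x|^{1-d})$.

**Lemma 1.** *For any set $S$ of $m$ edges of $E$,*

$$
\Big\langle\exp\Big(c\,m^\nu\Big|\frac1m\sum_{e\in S}\ln j_e-\langle\ln\gamma\rangle\Big|\Big)\Big\rangle\le C .
$$

*Proof.* Let $\ell=\ln\rho$ on $V$ and $\ell=0$ elsewhere, and put $\xi_{xy}=\ln j_{xy}-\ell_x$. Thus $\xi_e$ is $\ln\omega_e$, or $\ln\gamma_e$ for an edge entering $V$. These variables have exponential moments and are independent for different tails $x$.

The same variables $\check\xi$ built from $\check j$ have the same law, and $\ell_x-\ell_y=\check\xi_{yx}-\xi_{xy}$. Averaging this identity shows that $\langle\ln j_e\rangle=\langle\ln\gamma\rangle$ for all $e$.

Apply (S4) to $v=\ell$, with $a_x$ the fraction of edges of $S$ with tail $x$. The centred average of $\ln j$ over $S$ becomes a linear form in the centred $\xi$ plus one in the centred $\check\xi$. Both coefficient vectors have norm at most $Cm^{-\nu}$. Independence bounds the exponential moment of each form, and the Cauchy–Schwarz inequality combines them. ∎

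### II. Traps and their surroundings

Fix a large integer $n$. For $x\in V$ consider the cube surfaces $\{y:|y-x|=k\}$ with $k=2,4,\dots,2n$. Let $\Xi_x$ be the least $u\ge1$ such that:

- on one of these surfaces, every edge of $E$ touching it has $1/u\le j_e\le u$;
- every reservoir edge within distance $2n+1$ of $x$ has $j_e\le u$.

Call that surface $\Sigma_x$, and let $U_x$ be the set of sites of $V$ strictly inside it. Next, define

$$
D_x=\min\prod_{e\in\text{ray}}\omega_e^{-1},
$$

where the minimum is over the $2d$ straight rays of length $4n$ from $x$. A walk that follows such a ray leaves any of our cubes containing $x$ without returning to $x$. So the expected number of visits to $x$ before leaving the cube is at most $D_x$. Summing over the fluxes entering $U_x$ gives

$$
\rho_x\le C\,\Xi_xD_x . \tag{S5}
$$

For a cube $B$, let $B^+$ be $B$ enlarged by four sites in every direction. Let $\Xi_B$ be the largest $\Xi_z$ with $z\in B^+\cap V$. Let $D_B$ be the *fourth* largest $D_z$ with $z\in B^+$. Discarding three sites is what produces the sharp threshold: three sites contain no cycle, so they cannot support a circulation.

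**Lemma 2.**

*(a) $\mathbb P(\Xi_x>u)\le Cu^{-q}$, where $q\to\infty$ as $n\to\infty$.*

*(b) $\mathbb P(D_B>u)\le C|B|^4u^{-p}$ for every $p<8(d-1)\alpha$.*

*(c) The fluxes $j_e$ are bounded in $L^{p'}$ for some $p'>1$.*

*Proof.* (a) The $n$ surfaces touch disjoint sets of edges. If $\Xi_x>u$, either a reservoir flux exceeds $u$, or at least $n/2$ nearby edges all have $j_e>u$ or all have $j_e<1/u$. Lemma 1 and a union bound give the claim with $q=c(n/2)^\nu$.

(b) This is a version of Tournier's finite-trap estimate [13]. Let $S$ be a set of at most four sites. On each coordinate line meeting $S$, take the two rays pointing outwards from the extreme sites of $S$. These rays are edge-disjoint. If there are $k$ of them, then

$$
\min_{x\in S}D_x\le\prod_{\text{rays}}\ \prod_{e\in\text{ray}}\omega_e^{-1/k}.
$$

The right-hand side has bounded moments of every order below $k\alpha$.

For $|S|=4$, the number of lines is $4d$ minus the number of pairs of sites that are consecutive on a line. These pairs form a triangle-free graph on four vertices, so there are at most four. Hence $k\ge8(d-1)$, and a union bound over $S$ proves (b).

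(c) For two neighbours $x,y\in V$ we have $k=4d-2$, so $k\alpha>1$. By (S5),

$$
j_{xy}\le\min(\rho_x,\rho_y)\le C\,\Xi_x\Xi_y\min(D_x,D_y).
$$

Hölder's inequality, with $n$ large, finishes the proof. ∎

The next lemma is deterministic. Sums over $e'\subset\Sigma_x$ run over the edges of $E$ lying in that surface.

**Lemma 3.** *Let $e$ be an edge at $x\in V$, let $B\supseteq B_{2n}(x)$ be a cube, and let $v$ vanish off $V$.*

*(a) If $v$ is harmonic in $U_x$, then $|\nabla_ev|\le\operatorname{osc}_{\Sigma_x}v$ and $j_e|\nabla_ev|\le C\,\Xi_x\operatorname{osc}_{\Sigma_x}v$.*

*(b) Suppose $F=F^*+\nabla v$ is balanced on $V$, and let $M^*$ be the maximum of $|F^*|$ on edges in $B^+$. Then*

$$
(1+j_e)|F_e|\le C\,\Xi_x\sum_{e'\subset\Sigma_x}|F_{e'}|+C\,\Xi_BD_BM^* .
$$

*(c) If in addition $F^*$ is balanced on $V\setminus B$, then $(1+j_e)|F_e|\le C|B|\,\Xi_B^3D_BM^*$.*

*(d) $|J_e|\le C\,\Xi_BD_B$ for $B=B_{2n}(x)$.*

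*Proof.* (a) If the interior of $\Sigma_x$ is not contained in $V$, then neither is $\Sigma_x$, and $0$ is a value of $v$ on $\Sigma_x$. So the first bound is the maximum principle. It implies the second when $e$ is a reservoir edge.

Otherwise let $v_0$ be a value of $v$ on $\Sigma_x$, chosen to be $0$ in the case just described. On $U_x$,

$$
v-v_0=\sum_as_aG_a^{U_x},\qquad s_a=\sum_{b\notin U_x}j_{ab}(v_b-v_0).
$$

Each $j_{ab}$ here is at most $\Xi_x$, so (S1) gives the second bound.

*Removing the deepest sites.* For the other parts, let $U$ be $V$ or $U_x$. Call $z\in B^+\cap U$ *heavy* if $D_z>D_B$, and *light* otherwise. Let $H$ be the union of the connected components of heavy sites that meet $B$. It has at most three sites, so it contains no cycle.

We can therefore choose $g$ supported on $H$, with $|g|\le2M^*$, such that $F^{**}=F^*+\nabla g$ vanishes on all edges inside $H$. Let $B'$ consist of the sites of $U$ that lie in $B$, in $H$, or next to $H$. Every edge at a site of $B'$ lies inside $H$, has a light end, or has an end outside $U$. By (S5) and the definition of $\Xi$, all these edges satisfy

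$$
j_{e'}|F^{**}_{e'}|\le C\,\Xi_BD_BM^*. \tag{S6}
$$

Suppose now that $F^*$ is balanced on $U\setminus B$, and that $\tilde F=F^*+\nabla\tilde v$ is balanced on $U$, with $\tilde v=0$ off $U$. By uniqueness for the Dirichlet problem,

$$
\tilde F=F^{**}+\nabla\sum_{a\in B'}s_aG^U_a,\qquad s_a=\sum_bj_{ab}F^{**}_{ab}. \tag{S7}
$$

Then (S1) and (S6) give, for every edge $e'$ at a site of $B\cap U$,

$$
j_{e'}|\tilde F_{e'}|\le C|B'|\,\Xi_BD_BM^* . \tag{S8}
$$

(b) Write $v=\tilde v+v'$, where $v'$ is harmonic in $U_x$ and equals $v$ elsewhere. Part (a) applies to $v'$, and

$$
\operatorname{osc}_{\Sigma_x}v'\le\sum_{e'\subset\Sigma_x}|F_{e'}|+CM^* .
$$

For $\tilde F=F^*+\nabla\tilde v$, use (S8) with $U=U_x$, for which $|B'|\le C$.

It remains to bound $|\tilde F_e|$ without the weight $j_e$. The function $\sum_as_aG_a^U$ in (S7) is the expected sum of $F^{**}$ along the walk until it leaves $U_x$. An edge with a light end is crossed at most $D_B$ times on average, and an edge leaving $U_x$ at most once. On all other edges $F^{**}=0$. Hence $|\tilde F_e|\le CD_BM^*$.

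(c) Take $U=V$ in (S8). On $\Sigma_x$ this gives $|F_{e'}|\le\Xi_xj_{e'}|F_{e'}|\le C|B|\,\Xi_B^2D_BM^*$. Insert this into (b).

(d) Take $U=V$, and let $F^*$ equal $1$ on $e$, $-1$ on $\bar e$ and $0$ elsewhere. Then $J_e=\Phi(F^*)=\Phi(F^{**})$, and (S6) applies. ∎

### III. Locality of the steady state

Let $\chi_x=\ln\Xi_x$. Let $\chi_x^{(r)}$ be its conditional mean given the $\gamma_e$ with tail in $B_r(x)$.

**Lemma 4.** *For every $p\ge2$ and $r\ge10n$, $\ \|\chi_x-\chi_x^{(r)}\|_p\le C_p\,r^{-\nu/2}$.*

*Proof.* The variable $\chi_x$ is a Lipschitz function of boundedly many nearby $\ln j_{e'}$. By (S1), (S2) and a sum over dyadic shells, it suffices to prove the following for $z\in V$, $G=G_z^V$ and large $R$:

$$
\Big\|\sum_{e\in\text{shell}}(j_e\nabla_eG)^2\Big\|_p\le C_pR^{-\nu}. \tag{S9}
$$

The shell consists of the edges at sites $y\in V$ with $R\le|y-z|\le2R$.

In proving (S9) we may use cubes with a larger $n$, depending on $p$. Put $\epsilon=\nu/4$ and $w(y)=\max(R,|y-z|)^\epsilon$. By Lemma 2(a), the event that $\Xi_y\le w(y)$ for all $y\in V$ fails with probability at most $CR^{d-q\epsilon}$. The sum in (S9) never exceeds $CR^d$, by (S1). So for large $n$ we may restrict to this event.

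Let $\tau=\max\{G(y):|y-z|\ge R/2\}$, which we may assume positive, and let $\phi=\min(G,\tau)$. We use a truncated energy estimate, as in [14]. Let $\mathcal H(u)=\int_0^u\min(u',\tau)\,du'$. Conservation and the equation for $G$ give

$$
\sum_{(x,y)\in E}j_{xy}\big[\mathcal H(G_y)-\mathcal H(G_x)-\phi_x(G_y-G_x)\big]=\phi_z\le\tau .
$$

Since $0\le\mathcal H''\le1$, each bracket is at least $(\phi_y-\phi_x)^2/2$. Therefore

$$
\sum_ej_e(\nabla_e\phi)^2\le2\tau . \tag{S10}
$$

By the maximum principle, $G\ge\tau$ along a path from $z$ to distance $R/2$. Choose $\lfloor R/2\rfloor$ sites of this path in $B_{R/2}(z)$, and let $\theta$ be the unit current with uniform source on them. By (S4),

$$
\tau\le\sum_e|\theta_e|\,|\nabla_e\phi| .
$$

The boundedly many edges within distance $2n+1$ of $z$ contribute at most $C\tau R^{-\nu}$. Any other edge $e$ is at a site $y\in V$ such that $G$ is harmonic in $U_y$. Since $\phi$ is a monotone function of $G$, the maximum principle gives

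$$
|\nabla_e\phi|^2\le(\operatorname{osc}_{\Sigma_y}\phi)^2\le Cw(y)\sum_{e'\subset\Sigma_y}j_{e'}(\nabla_{e'}\phi)^2 .
$$

Also $\sum_e\theta_e^2w\le CR^{\epsilon-2\nu}$, by (S4) within distance $R$ of $z$ and by $|\theta_e|\le C|y-z|^{1-d}$ beyond. The Cauchy–Schwarz inequality and (S10) yield

$$
\tau\le C\tau R^{-\nu}+C(R^{\epsilon-2\nu}\tau)^{1/2},\qquad\text{so}\qquad\tau\le CR^{\epsilon-2\nu}.
$$

On the cubes around sites of the shell, $\phi=G$. Lemma 3(a) gives

$$
(j_e\nabla_eG)^2\le CR^{3\epsilon}\sum_{e'\subset\Sigma_y}j_{e'}(\nabla_{e'}\phi)^2 .
$$

Summing over the shell and using (S10), we obtain $CR^{3\epsilon}\tau\le CR^{4\epsilon-2\nu}=CR^{-\nu}$. ∎

### IV. Variance of the current

In this section $\alpha>\alpha_c$, so we can fix $p$ with $2<p<8(d-1)\alpha$. Put $M=7(d+1)/(p-2)$, and choose $n$ so large that $q>2M+4d+8$ in Lemma 2(a). Then $\Xi_B^3D_B\in L^2$ by Hölder's inequality, and Lemma 3(d) gives

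$$
\langle J_e^2\rangle\le C. \tag{S11}
$$

Fix a deterministic antisymmetric $f$. Let $u$ vanish off $V$ and be such that $F=f+\nabla u$ is balanced on $V$. Explicitly, $u=\sum_{a\in V}(\sum_bj_{ab}f_{ab})G^V_a$. Equation (S1) gives $\partial\Phi(f)/\partial\ln\gamma_e=j_eF_e$. Define

$$
Y_x=\sum_{e\text{ at }x}(1+j_e)^2F_e^2,\qquad \mathcal Y=\sum_{x\in V}\langle Y_x\rangle ,
$$

where both orientations of each edge are included. Lemma 3(c), with $B\supseteq V$ and $F^*=f$, shows that $\mathcal Y$ is finite. Time reversal gives $\langle\Phi(f)\rangle=0$, so (S2) yields

$$
\langle\Phi(f)^2\rangle\le C\mathcal Y. \tag{S12}
$$

The next lemma replaces the weight $(1+j)^2$ by $j$. It uses a random minimal scale, a device familiar from homogenisation theory [15].

**Lemma 5.** $\ \mathcal Y\le C\big\langle\sum_ej_eF_e^2\big\rangle+C\|f\|^2$.

*Proof.* Let $r$ run over the powers of two above some $r_0\ge10n$. Let $A_r(x)$ be the event that $D_{B_{8r}(x)}>r^M$, or that some $z\in B_{8r}(x)\cap V$ satisfies

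$$
\chi_z^{(r)}>\ln r\qquad\text{or}\qquad|\chi_z^{(2r)}-\chi_z^{(r)}|>r^{-\nu/4}.
$$

This event depends only on the $\gamma_e$ with tail in $B=B_{10r}(x)$. We bound its three parts by Lemma 2(b), by Lemma 2(a) with Jensen's inequality, and by Lemma 4 with a high moment. With our choice of $M$ and $q$,

$$
\mathbb P(A_r(x))\le Cr^{-2M-3d-7}. \tag{S13}
$$

Let $r_*(x)$ be the largest $r$ for which $A_r(x)$ occurs, or $0$ if there is none. It is almost surely finite.

Suppose $r_*(x)=r>0$. None of $A_{2r},A_{4r},\dots$ occurs, so $D_B\le(2r)^M$. Summing the increments of $\chi_z^{(\cdot)}$ also gives $\Xi_B\le Cr$.

Now resample independently all $\gamma_e$ with tail in $B$, and let $F'$ and $Y'$ refer to the new environment. For the original environment, $F'$ is balanced on $V\setminus B$. Moreover, $F-F'$ is the gradient of a function vanishing off $V$. Lemma 3(c) with $F^*=F'$ gives

$$
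Y_x\,\mathbf 1_{\{r_*(x)=r\}}\le Cr^{2M+2d+6}\,\mathbf 1_{A_r(x)}\sum_{z\in B_{16r}(x)\cap V}Y'_z .
$$

The new environment has the original law and is independent of $A_r(x)$. Averaging, summing over $x$ and using (S13), we find

$$
\sum_x\langle Y_x\mathbf 1_{\{r_*(x)=r\}}\rangle\le Cr^{-1}\mathcal Y ,
$$

with $C$ independent of $r_0$. Fix $r_0$ so large that the sum of these terms over $r$ is at most $\mathcal Y/2$.

If $r_*(x)=0$, then $\Xi_B$ and $D_B$ are bounded by constants for $B=B_{2n}(x)$. Lemma 3(b) with $F^*=f$ then bounds $Y_x$ by $C\sum_{e'}(j_{e'}F_{e'}^2+f_{e'}^2)$, summed over edges in $B^+$. Sum over $x$ and absorb $\mathcal Y/2$ into the left-hand side. ∎

**Proposition 6.** *For $\alpha>\alpha_c$, $\ \langle\Phi(f)^2\rangle\le C\|f\|^2$, uniformly in $V$ and $f$.*

*Proof.* Let $\Lambda$ be the best constant for a given $V$. It is finite by (S11). Put $\mu_x=\frac12\sum_yJ_{xy}f_{xy}$.

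Multiply $\sum_yj_{xy}F_{xy}=0$ by $u_x$ and sum over $x$. Conservation gives $\sum j_{xy}u_x\nabla_{xy}u=-\frac12\sum_e j_e(\nabla_eu)^2$. Writing $u_x=\frac12(u_x+u_y)-\frac12\nabla_{xy}u$ in the term with $f$, we obtain

$$
\sum_ej_eF_e\nabla_eu=2\sum_xu_x\mu_x .
$$

Since $\nabla u=F-f$ and $2fF\le f^2+F^2$, it follows that

$$
\sum_ej_eF_e^2\le\sum_ej_ef_e^2+C\|\nabla u\|\,\|\mu\|_{-1},\qquad
\|\mu\|_{-1}^2=\int_{[-\pi,\pi]^d}\frac{|\hat\mu(k)|^2}{|k|^2}\,d^dk .
$$

We have $\langle j_e\rangle\le C$ and $\langle\|\nabla u\|^2\rangle\le2\mathcal Y+2\|f\|^2$. Lemma 5 and Young's inequality therefore give

$$
\mathcal Y\le C\|f\|^2+C\langle\|\mu\|_{-1}^2\rangle . \tag{S14}
$$

The Fourier transform of $\mu$ is itself a current functional:

$$
\hat\mu(k)=\Phi(f^k),\qquad f^k_{xy}=\tfrac12f_{xy}(e^{ik\cdot x}+e^{ik\cdot y}).
$$

Treating real and imaginary parts separately gives $\langle|\hat\mu(k)|^2\rangle\le\Lambda\|f\|^2$. Use this for $|k|\le k_0<1$. For $|k|>k_0$, use Parseval's identity and (S11). Then

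$$
\langle\|\mu\|_{-1}^2\rangle\le C\big(k_0^{d-2}\Lambda+k_0^{-2}\big)\|f\|^2 .
$$

With (S12) and (S14), this gives $\Lambda\le Ck_0^{d-2}\Lambda+Ck_0^{-2}$. Since $d\ge3$, a small fixed $k_0$ makes the first coefficient at most $1/2$. Hence $\Lambda\le C$. ∎

### V. Entropy production at an interface

Consider the interface

$$
\Omega=\{(x,x+e_1):x_1=0,\ 1\le x_2,\dots,x_d\le L\},
$$

and suppose it is far from the boundary of $V$, at a distance that may depend on $L$. Define

$$
I_+=\sum_{e\in\Omega}j_e,\qquad I_-=\sum_{e\in\Omega}j_{\bar e},\qquad T=I_++I_-,\qquad
\mathcal E=(I_+-I_-)\ln\frac{I_+}{I_-}.
$$

Then $\Phi:=I_+-I_-=\Phi(f)$, where $f$ is the antisymmetric indicator of $\Omega$. We use the elementary bounds

$$
\frac{2\Phi^2}{T}\le\mathcal E\le\frac{\Phi^2}{\min(I_+,I_-)} . \tag{S15}
$$

#### A. Upper bound for $\alpha>\alpha_c$

With $\hat k_i=2\sin(k_i/2)$, projecting out gradients gives

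$$
\inf_g\|f+\nabla g\|^2=2\int\frac{d^dk}{(2\pi)^d}\,
\frac{\sum_{i\ge2}\hat k_i^2}{\sum_{i\ge1}\hat k_i^2}\,
\prod_{i\ge2}\frac{\sin^2(Lk_i/2)}{\sin^2(k_i/2)} .
$$

The integral over $k_1$ is at most $C\sum_{i\ge2}|k_i|$. Each factor of the product integrates to $2\pi L$, or to $O(\ln L)$ when weighted by $|k_i|$. So some finitely supported $g$ has $\|f+\nabla g\|^2\le CL^{d-2}\ln L$. Proposition 6 gives

$$
\langle\Phi^2\rangle\le CL^{d-2}\ln L .
$$

By Lemma 1 and the inequality of arithmetic and geometric means, $\min(I_+,I_-)\ge cL^{d-1}$ outside an event of probability $C\exp(-cL^{(d-1)\nu})$. On that event we use

$$
\mathcal E\le T\sum_{e\in\Omega}|\ln j_e-\ln j_{\bar e}| .
$$

By Lemmas 1 and 2(c), the right-hand side has a moment of order greater than one that is polynomial in $L$. The exceptional event is therefore negligible, and (S15) gives $\langle\mathcal E\rangle\le C\ln L/L$.

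#### B. Logarithmic lower bound for $\alpha>\alpha_0$

We use a Cramér–Rao argument in the spirit of Mermin and Wagner [16]. Given $j$, sample a forest $\mathcal T$ with probability $\prod_{e\in\mathcal T}j_e/\Delta(j)$. Independently, put $b_e=\beta_ej_e$, where the $\beta_e$ are independent unit exponential variables.

Condition on $(t,\mathcal T,b)$. By (S3), the current has density proportional to $e^{-W}$ on the polytope of divergence-free $J$ with $|J_e|<t_e$, where

$$
W=\sum_e\Big[(2-\alpha-\mathbf 1_{e\in\mathcal T})\ln j_e+\frac{b_e}{j_e}\Big].
$$

This density vanishes to all orders at the boundary of the polytope.

Let $\theta$ be an antisymmetric divergence-free flow that depends only on $b$. The shift $j\to j+\varepsilon\theta$ preserves $t$. Writing $\mathcal S=\partial_\theta W$ and integrating by parts gives

$$
\langle\Phi\mathcal S\mid t,\mathcal T,b\rangle=\sum_e\theta_ef_e,\qquad
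\langle\mathcal S^2\rangle=\langle\partial_\theta^2W\rangle\le C\Big\langle\sum_e\frac{\theta_e^2\beta_e^2(1+\beta_e)}{b_e^2}\Big\rangle . \tag{S16}
$$

We now build $\theta$ from loops that avoid small values of $b$. Fix $(x_3,\dots,x_d)\in\{1,\dots,L\}^{d-2}$. Tile the corresponding plane by $n\times n$ blocks, with a common corner at $(\frac12,\frac12)$. For $2\le k\le L/n$, consider the $k$th square ring of blocks around this point.

In each block of the ring, select one horizontal and one vertical lattice line crossing it. In each pair of adjacent blocks, select one line crossing both. In every case, choose among the $n$ parallel candidates the line that minimises the largest $1/b_e$ on it, counting both orientations. Call this minimum $\Theta$.

If $\Theta>u$, then $n$ distinct edges have $b_e<1/u$. At least half of them have $j_e<u^{-1/2}$, or at least half have $\beta_e<u^{-1/2}$. So Lemma 1 gives $\langle\Theta^4\rangle\le C$ for large $n$.

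The selected lines contain a closed path $\mathcal C_k$ that winds once around the ring and uses each edge boundedly many times. Orient it so that its net number of crossings of $\Omega$ is $+1$. Let $\theta$ be the sum of the unit flows along the $\mathcal C_k$, with weights $1/k$, over all rings and planes. Different rings are disjoint and the $k$th has $O(k)$ blocks. Hence $\sum_e\theta_ef_e$ is deterministic, and

$$
\sum_e\theta_ef_e\ge cL^{d-2}\ln L,\qquad
\langle\mathcal S^2\rangle\le CL^{d-2}\sum_k\frac{k}{k^2}\le CL^{d-2}\ln L .
$$

Let $\psi$ be the indicator of $T\le2\langle T\rangle$. It depends only on $t$, and $\langle\psi\rangle\ge1/2$. By (S16),

$$
\tfrac12\sum_e\theta_ef_e\le\langle\psi\Phi\mathcal S\rangle\le\langle\psi\Phi^2\rangle^{1/2}\langle\mathcal S^2\rangle^{1/2}.
$$

Thus $\langle\psi\Phi^2\rangle\ge cL^{d-2}\ln L$. Since $\langle T\rangle\le CL^{d-1}$, (S15) gives $\langle\mathcal E\rangle\ge c\ln L/L$.

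#### C. Lower bound from vortex traps

For each $x'\in\{1,\dots,L\}^{d-2}$, consider the plaquette

$$
a_1=(0,1,x'),\quad a_2=(1,1,x'),\quad a_3=(1,0,x'),\quad a_4=(0,0,x').
$$

Only one edge of $\Omega$ touches it, namely $(a_1,a_2)$. Let $I_{\rm in}$ be the flux entering the plaquette, and let $T'$ be the contribution of the other edges of $\Omega$ to $T$.

Call the plaquette *regular* if all $\omega\ge\delta$ at its four sites. By Lemma 1 and Markov's inequality, we can fix $\delta>0$ so that, with probability at least $1/2$, it is regular, $I_{\rm in}\ge\delta$ and $T'\le L^{d-1}/\delta$.

Call it an *$\varepsilon$-vortex* if, at each of its sites, the $2d-2$ outward probabilities lie in $[\varepsilon,2\varepsilon]$ and $\omega_{a_ia_{i+1}}\ge9/10$, with indices taken cyclically. For small $\varepsilon$ this has probability at least $c\,\varepsilon^{8(d-1)\alpha}$, independently of the other sites.

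The fluxes on edges with tail outside the plaquette depend on its rates only through the exit probabilities $K(a,e)$. Here $K(a,e)$ is the probability that a walk entering at $a$ leaves through $e$. For a regular plaquette, $K\ge\delta^3$. For a vortex, $K\ge c$, because the expected numbers of visits to the four sites are comparable.

Replace the plaquette by four sites with direct exit rates $K$. The matrix-tree formula then shows that exchanging a regular plaquette for a vortex changes the exterior fluxes by bounded factors. Consequently, with probability at least $c\,\varepsilon^{8(d-1)\alpha}$, the plaquette is a vortex with $I_{\rm in}\ge c$ and $T'\le CL^{d-1}$.

In a vortex, $\rho_{a_i}\le(10/9)^3\rho_{a_1}$ for every $i$. Equating inflow and outflow gives $\rho_{a_1}\ge cI_{\rm in}/\varepsilon$. Also $j_{a_1a_2}\ge0.9\rho_{a_1}$ and $j_{a_2a_1}\le0.14\rho_{a_1}$. Taking $\varepsilon=c_1L^{1-d}$ with $c_1$ small, we obtain

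$$
\mathbb P\big(j_{a_1a_2}\ge\tfrac34T,\ T\ge L^{d-1}\big)\ge cL^{-8(d-1)^2\alpha}.
$$

These $L^{d-2}$ events are disjoint, since only one edge can carry three quarters of $T$. On each of them $\mathcal E\ge\frac12L^{d-1}\ln3$. Therefore

$$
\langle\mathcal E\rangle\ge cL^{2d-3-8(d-1)^2\alpha}=cL^{-1+8(d-1)^2(\alpha_c-\alpha)} .
$$

### VI. Return to the periodic lattice

Let $\tilde\rho$ be either $N^d\pi$ on the torus, or $\rho$ in a box viewed from a uniformly chosen site. In both cases it is bounded in $L^{p'}$ for some $p'>1$, by Sabot's result or Lemma 2(c). Its mean is bounded below, by normalisation or Lemma 1.

As the system grows, $(\omega,\tilde\rho)$ therefore converges locally in law along subsequences. Any limit is a translation-invariant pair satisfying $\tilde\rho_x=\sum_y\tilde\rho_y\omega_{yx}$.

To identify the limit, put $\varphi=\tilde\rho/\rho^\infty$ and $\sigma(u)=u/(1+u)$. Concavity gives

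$$
\rho^\infty_x\sigma(\varphi_x)\ge\sum_y\rho^\infty_y\omega_{yx}\,\sigma(\varphi_y).
$$

By translation invariance, both sides have the same mean, so equality holds. Strict concavity then forces $\varphi$ to be constant in space. Thus $\tilde\rho=Z\rho^\infty$, where $Z$ is translation invariant and hence independent of the ergodic field $\omega$. On the torus $\langle Z\rangle=1$, and for boxes $c\le\langle Z\rangle\le C$.

The functional $\mathcal E$ is homogeneous of degree one in $\tilde\rho$. It is uniformly integrable, because $j_{xy}/j_{yx}\le1/\omega_{yx}$ bounds its logarithm by local variables with all moments. So $\langle\mathcal E\rangle$ converges to $\langle Z\rangle\langle\mathcal E\rangle_\infty$, where the subscript denotes evaluation with $\rho^\infty$.

On the torus, this proves that the limit (2) exists and equals $2d^2h\langle\mathcal E\rangle_\infty$. For boxes, it transfers the three bounds of Sec. V to $\langle\mathcal E\rangle_\infty$. The Theorem follows. Equation (5) follows in the same way from Proposition 6, using Fatou's lemma and $\langle Z^2\rangle\ge\langle Z\rangle^2$.

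Finally, consider the independent rates $h\gamma_{xy}/\alpha$ on the torus, and write $\gamma_x=\sum_y\gamma_{xy}$. Their fluxes equal those of the model (3) times the common factor

$$
\Big(2d\alpha\sum_x\pi_x/\gamma_x\Big)^{-1}.
$$

The $\gamma_x$ are Gamma variables of shape $2d\alpha$, independent of $\omega$. For $\alpha>1/(2d)$, Jensen's inequality places the conditional mean of this factor, given $\omega$, between $1-1/(2d\alpha)$ and $1$. Since $1/(2d)>\alpha_c$, the logarithmic law holds for these rates too.
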